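\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\val}{\operatorname{val}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tp}{^{\top}}

\begin{document}

\title{One Half is the Exact Limit for Approximating\\ Nash Equilibria in Constant Parallel Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether the additive guarantee of $1/2$, which Fictitious Play approaches and cannot beat, is a limit for all simple algorithms for 2-player games. We show, without any complexity assumption, that it is the exact limit for parallel algorithms that use polynomially many processors and constant time. For every fixed $\epsilon<1/2$, finding an $\epsilon$-Nash equilibrium of an $n\times n$ game with $P\ge n$ processors takes $\Omega(\log n/\sqrt{\log P})$ steps, even if the processors have unlimited computing power and the game is constant-sum. Hence constant time requires $n^{\Omega(\log n)}$ processors, and the exhaustive search of Lipton, Markakis and Mehta is optimal for every $\epsilon<1/2$. We also give a matching algorithm, for constant-sum games at every accuracy and for all games when $\epsilon>0.382$. With polynomially many processors, the time needed to beat $1/2$ is therefore $\Theta(\sqrt{\log n})$.
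\end{abstract}

\section{Introduction}

The simplest methods for computing approximate Nash equilibria all stop at the same number. Consider a 2-player game with $n$ actions per player and payoff matrices $R,C\in[0,1]^{n\times n}$. A player's \emph{regret} at a pair of mixed strategies $(x,y)$ is the most that he can gain by deviating, and the pair is an \emph{$\epsilon$-Nash equilibrium} if both regrets are at most $\epsilon$. Daskalakis, Mehta and Papadimitriou~\cite{DMP} obtain $\epsilon=1/2$ from two best responses. Conitzer~\cite{Con} shows that $t$ iterations of Fictitious Play give $\epsilon=(t+1)/2t$. Goldberg, Savani, S{\o}rensen and Ventre~\cite{GSSV} construct games in which Fictitious Play stays near $1/2$ forever.

Better guarantees can be had in polynomial time~\cite{BBM,TS,DFM}, and the best one reported so far is about $0.3095$~\cite{LL}. These algorithms solve linear programs derived from the game. The authors of~\cite{GSSV} therefore ask whether $1/2$ is a fundamental limit for algorithms that are in some sense simple or decentralized, and they note that choosing the class of algorithms is part of the problem. We answer this question for a standard class that places no restriction on the \emph{method} used: we call an algorithm simple if it does polynomial work in a constant number of parallel steps.

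The model is the priority CRCW PRAM in its strongest form~\cite{BH}, which we call a \emph{machine}. It has $P$ numbered processors and an unbounded shared memory whose cells hold arbitrary values. In one step each processor reads one cell, changes its state by an arbitrary rule, and may write to one cell. If several processors write to a cell, the lowest-numbered one succeeds. The rules may depend on $n$. The memory initially holds the payoffs, and finally holds the probabilities $x_i,y_j$ in designated places. A number may occupy one cell or be spelled out in binary. A \emph{randomized} machine is a probability distribution over machines.

A \emph{circuit} has NOT gates and unbounded fan-in AND and OR gates, and its size is its number of wires. With one processor per wire, a machine simulates a circuit of depth $d$ in $O(d)$ steps. We prove lower bounds for randomized machines and upper bounds with deterministic (non-uniform) circuits, so all our results hold in both models. The algorithm of~\cite{DMP}, and any constant number of iterations of Fictitious Play, have circuits of constant depth and polynomial size, that is, they are in $\mathsf{AC}^0$.

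Our main result is that a machine with $P\ge n$ processors that finds a $(\frac12-\gamma)$-Nash equilibrium in $T$ steps must have
\begin{equation}\label{eq:main}
T^2\cdot\log P\cdot\log(1/\gamma)=\Omega(\log^2 n).
\end{equation}
Together with our upper bounds, this gives the following picture for fixed $\epsilon>0$.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item In constant time, polynomially many processors suffice if $\epsilon\ge1/2$. If $\epsilon<1/2$, then $n^{\Theta(\log n)}$ processors are necessary and sufficient.
\item With polynomially many processors and $\frac{3-\sqrt5}{2}<\epsilon<\frac12$, time $\Theta(\sqrt{\log n})$ is necessary and sufficient. For constant-sum games this holds for every $\epsilon<1/2$. In these cases the whole trade-off between $T$ and $P$ in~\eqref{eq:main} is tight, once $P$ exceeds a fixed polynomial.
\end{itemize}
By~\eqref{eq:main}, a simple algorithm cannot even guarantee $1/2-n^{-o(1)}$. For $k$ players we show that the threshold is exactly $1-1/k$.

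The number $1/2$ was already known to be a barrier under other restrictions: for strategies with support $o(\log n)$~\cite{Alt,FNS}, for one-way communication~\cite{GP}, and for deterministic algorithms that read $o(n^2)$ payoffs~\cite{FS}. Iteration bounds are also known for zero-sum solvers that work through a best-response oracle~\cite{KY}. Our machines read the whole game, share information freely, and may output strategies of full support. Lipton, Markakis and Mehta~\cite{LMM} find an $\epsilon$-Nash equilibrium by searching through $n^{O(\log n)}$ candidates. Rubinstein~\cite{Rub} shows that sequential time $n^{\log^{1-o(1)}n}$ is needed for some small constant $\epsilon$, assuming the exponential time hypothesis for PPAD; see~\cite{Gol} for vanishing $\epsilon$. For bounded parallel time, our bound needs no assumption, has the exact order in the exponent, and holds right up to the threshold. It does not come from the difficulty of exact arithmetic, since the search of~\cite{LMM} itself runs in constant depth.

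The proof is by random restrictions~\cite{Has}. The closest tool is Beame's switching lemma for cliques~\cite{Bea}, which measures a decision tree by the vertices that it touches; see also~\cite{Ros,CF}. There, the values given to the fixed edges do not depend on which vertices stay free. In a game they must depend on it, because the free actions have to beat the others. We prove a switching lemma that allows this dependence. It uses an encoding argument in the style of Razborov~\cite{Raz} and the idea of a minimum fragment from~\cite{FKNP,PP}. Its application to machines follows the step-by-step method of Beame and H{\aa}stad~\cite{BH}.

Section~\ref{sec:LB} proves the lower bound, and Section~\ref{sec:UB} proves the upper bounds.

\section{Lower Bound}\label{sec:LB}

The hard games are win-lose and constant-sum. Such a game is a matrix $A\in\{0,1\}^{n\times n}$, with $R_{ij}=A_{ij}$ and $C_{ij}=1-A_{ij}$. We write $\val(A)=\max_x\min_y x\tp Ay$. We regard an entry as a contest between its two actions, which the row wins if the entry is $1$ and the column wins if it is $0$.

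Fix $\delta\in(0,\frac18]$ and $p\in(0,\frac12]$. At first all actions are \emph{in play} and all entries are \emph{free}, meaning that they have no value yet.

\begin{definition}
In a \emph{thinning}, each action in play \emph{survives} independently with probability $p$, and is otherwise \emph{eliminated} and leaves play. The free entries are then treated independently, as follows.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item If both actions survive, the entry stays free.
\item If exactly one action survives, it wins with probability $1-\delta$ and loses otherwise.
\item If neither survives, the winner is chosen by a fair coin.
\end{itemize}
\end{definition}

Apply $L$ thinnings in succession. Let $A^1$ be the game obtained by setting all remaining free entries to $1$, and let $A^0$ be the game obtained by setting them to $0$. Figure~\ref{fig:game} shows the construction.

\begin{figure}[htb]
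\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|c|c|c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{1}&\multicolumn{1}{c}{2}&\multicolumn{1}{c}{3}&\multicolumn{1}{c}{4}&\multicolumn{1}{c}{survivors}\\ \cline{2-6}
1&$1/2$&$\delta$&$\delta$&$\delta$&$\delta$\\ \cline{2-6}
2&$1-\delta$&$1/2$&$\delta$&$\delta$&$\delta$\\ \cline{2-6}
3&$1-\delta$&$1-\delta$&$1/2$&$\delta$&$\delta$\\ \cline{2-6}
4&$1-\delta$&$1-\delta$&$1-\delta$&$1/2$&$\delta$\\ \cline{2-6}
survivors&$1-\delta$&$1-\delta$&$1-\delta$&$1-\delta$&$b$\\ \cline{2-6}
\end{tabular}
\caption{The game $A^b$ for $L=4$. Actions are grouped by the thinning that eliminates them, and each block shows the probability that an entry is $1$. The groups shrink geometrically, and the machine is not told which action is in which group.}\label{fig:game}
\end{figure}

\subsection{Overview}

The game is a noisy contest to name the larger number, in which the number of an action is the time for which it stays in play. The tiny block of final survivors decides the game: we will see that $A^1$ has value close to $1$ and $A^0$ has value close to $0$. Beating $1/2$ is just what is needed to notice the difference.

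\begin{observation}\label{obs:half}
Let $\gamma=4\delta$, and let $(x,y)$ be a $(\frac12-\gamma)$-Nash equilibrium of $A$. If $\val(A)\ge1-2\delta$ then $x\tp Ay\ge\frac12+\frac\gamma2$. If $\val(A)\le2\delta$ then $x\tp Ay\le\frac12-\frac\gamma2$.
\end{observation}

Indeed, in the first case the row player has a deviation worth at least $1-2\delta$, and in the second case the column player has one.

It remains to show that a fast machine cannot tell $A^0$ from $A^1$. The natural way to find the survivors is to discard the weak actions, then those that are weak against the rest, and so on. We show that no machine does much better. After two thinnings for each of its steps, everything that a processor knows can be found by looking at the contests among a few actions, and these are unlikely to include a final survivor.

The difficulty is that the fixed entries reveal which actions survived. Switching lemmata are usually proved by fixing some free variables and arguing that little else changes. Here, eliminating a survivor changes the distribution of its entire row or column. This may affect many conditions tested by the machine, but each affected condition involves the action that was eliminated. Lemma~\ref{le:switch} uses this fact to identify that action.

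\subsection{The proof}

We start with the values of the two games.

\begin{lemma}\label{le:value}
Suppose that $p^L\ge n^{-1/2}$. With probability at least $1-2e^{-\sqrt n/8}-2ne^{-\delta\sqrt n/6}$, we have both $\val(A^1)\ge1-2\delta$ and $\val(A^0)\le2\delta$.
\end{lemma}

\begin{proof}
The number $N$ of rows that survive all thinnings is binomial with mean at least $\sqrt n$. So $N\ge\sqrt n/2$, except with probability $e^{-\sqrt n/8}$. Condition on the times at which all actions are eliminated. An eliminated column beats each of these $N$ rows independently with probability $\delta$. By the Chernoff bound it beats more than $2\delta N$ of them with probability at most $e^{-\delta N/3}$. In $A^1$, a surviving column beats none of them. By a union bound over the columns, the uniform distribution on the $N$ rows guarantees $1-2\delta$, except with probability $ne^{-\delta\sqrt n/6}$. The argument for $A^0$ is symmetric.
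\end{proof}

A \emph{term} prescribes values for some free entries. It \emph{involves} the actions of those entries, and its \emph{span} is the number of actions that it involves. A decision tree queries free entries, never the same one twice on a path, and we identify each leaf with the term given by its path. The span of a tree is the largest span of a leaf. Fixing entries does not increase the span of a tree.

A tree \emph{resolves} a family of terms $\cC$ if, for every assignment to the free entries, it either names a satisfied term of $\cC$ or correctly reports that there is none.

\begin{lemma}[Switching lemma]\label{le:switch}
Let $1\le t\le w$ be integers, let $p=\delta^{7w}$, and let $\cC$ be a family of terms of span at most $w$. After one thinning, with probability at least $1-\delta^{2wt}$, some tree of span at most $t$ resolves $\cC$.
\end{lemma}

\begin{proof}
We generate the thinning from more randomness than it needs. An \emph{outcome} $\omega$ gives each action in play a status, survivor or eliminated, and gives each free entry three bits. The bits are the values that the entry takes if only its first action survives, if only its second action survives, and if neither does. All these choices are independent, and each bit takes each value with probability at least $\delta$. The resulting thinning $\rho$ uses at most one bit of each entry.

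\medskip\noindent{\bf The tree.}
Fix orderings of $\cC$ and of the actions. A \emph{position} is a set $Q$ of survivors together with an assignment $\pi$ to all entries between actions of $Q$. A term is \emph{open} at this position if neither $\rho$ nor $\pi$ contradicts it. Its \emph{remainder} is the set of survivors outside $Q$ that it involves. The \emph{chosen} term is the first open term among those with a remainder of least size.

The tree starts at $Q=\emptyset$. If no term is open, it reports that none is satisfied. If the chosen term has an empty remainder, then all its entries are fixed by $\rho$ or $\pi$, so it is satisfied and the tree names it. Otherwise the tree adds the remainder to $Q$, queries the new entries between actions of $Q$, and repeats. This tree resolves $\cC$, and its span is at most $t$ unless $|Q|$ exceeds $t$ on some path.

If that happens, take the first such path and stop it as soon as $|Q|>t$. Let $C_1,\ldots,C_m$ be the terms chosen in its successive rounds, and let $U_1,\ldots,U_m$ be their remainders. These sets are nonempty and disjoint. Their union $U$ has size $u$, where $t<u\le t+w\le2w$. Let $B_u$ be the event that such a path exists and gives this value of $u$. Note that
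\begin{equation}\label{eq:involve}
\text{every survivor involved in $C_i$ belongs to $U_1\cup\cdots\cup U_i$.}
\end{equation}

\medskip\noindent{\bf Lucky outcomes.}
Call $\omega\in B_u$ \emph{lucky} if, for every $i$ and every entry of $C_i$ with an action in $U_i$, all three bits of the entry equal the value prescribed by $C_i$. By~\eqref{eq:involve}, no entry occurs here for two different $i$. There are at most $uw$ such entries. The bits that $\rho$ uses already have the right values, because $C_i$ is open in round $i$. The path depends only on $\rho$, and the unused bits are independent given $\rho$. Hence
\begin{equation}\label{eq:lucky}
\Pr[B_u\text{ and lucky}]\ge\delta^{3wu}\Pr[B_u].
\end{equation}
For a lucky $\omega$, let $\omega'$ be the outcome in which the actions of $U$ are eliminated and all other statuses and all bits are unchanged. Then
\begin{equation}\label{eq:weight}
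\Pr[\omega]=\Big(\frac{p}{1-p}\Big)^u\Pr[\omega']\le(2p)^u\Pr[\omega'].
\end{equation}

\begin{claim}\label{cl:decode}
Each outcome $\omega'$ arises from at most $(4w^22^w)^u$ lucky outcomes $\omega\in B_u$.
\end{claim}

\begin{proof}
We recover $U$, and hence $\omega$, from $\omega'$ and some advice. The first part of the advice lists $|U_1|,\ldots,|U_m|$, for which there are at most $2^u$ possibilities. The second part lists the answers along the path, round by round and in a fixed order within each round. It has at most $2^{u^2/2}\le2^{uw}$ possibilities. Once $U_1,\ldots,U_{i-1}$ are known, it gives the position at the start of round $i$.

We identify the actions of $U$ one at a time, each with the index of its round. Let $X\ne\emptyset$ be the set of those not yet identified. By reviving $U\setminus X$ in $\omega'$ we can form the thinning $\rho_X$, which is the one given by $\omega$ with the actions of $X$ eliminated. Let $i$ be least such that $U_i$ meets $X$. We know $i$ from the list of sizes. We also know $U_1,\ldots,U_{i-1}$, and so we know the position $(Q,\pi)$ at the start of round $i$. Since $Q$ is disjoint from $X$, this is a position for $\rho_X$ as well. We compare $\rho_X$ with $\rho$ at this position.

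A term that involves no action of $X$ is open under $\rho_X$ exactly when it is open under $\rho$, and it has the same remainder. If it is open, that remainder has size at least $|U_i|$, by the choice of $C_i$.

On the other hand, $C_i$ is open under $\rho_X$. Its entries with no action in $X$ are unaffected. Each of its other entries has an action in $U_i$, by~\eqref{eq:involve} and the choice of $i$, and takes the prescribed value because $\omega$ is lucky. The remainder of $C_i$ under $\rho_X$ is $U_i\setminus X$, which is smaller than $U_i$.

So the term chosen under $\rho_X$, which we can compute, involves an action of $X$. The third part of the advice says which of its at most $w$ actions this is, and to which of the at most $2w$ rounds it belongs. We remove this action from $X$ and continue. Over the $u$ stages, the third part has at most $(2w^2)^u$ possibilities.
\end{proof}

Combining~\eqref{eq:lucky}, \eqref{eq:weight} and Claim~\ref{cl:decode}, and using $8w^22^w\le64^w\le\delta^{-2w}$, we get
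\[
\Pr[B_u]\le\big(\delta^{-3w}\cdot2p\cdot4w^22^w\big)^u\le(p\,\delta^{-5w})^u=\delta^{2wu}.
\]
The sum of these bounds over $u>t$ is at most $\delta^{2wt}$.
\end{proof}

We now apply the switching lemma twice for each step of a machine.

\begin{lemma}\label{le:machine}
Consider a deterministic machine with $P$ processors that runs for $T$ steps, and fix one of its cells. Let $t\ge2$ be an integer, $p=\delta^{21t}$ and $L=2T+1$. After $L$ thinnings, the final content of the cell does not depend on the remaining free entries, except with probability at most
\[
4TP^2\delta^{5t^2}+tp.
\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{le:switch} with $w=3t$, so each application fails with probability at most $\delta^{6t^2}$. We maintain the following invariant. After $2\tau$ thinnings, the state of each processor and the content of each cell at time $\tau$ are computed, as functions of the free entries, by trees of span at most $t$. This holds for $\tau=0$, since an input cell depends on one entry.

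Suppose it holds at time $\tau$. To compute the next state of a processor, run the tree for its current state and then the tree for the cell that it reads. This gives a tree of span at most $2t$. A path in it queries at most $2t^2$ entries, so it has at most $2^{2t^2}$ leaves. Each leaf determines whether the processor writes, and where and what. Thus at most $2^{2t^2}P$ cells can be written in this step. All other cells keep their trees.

For each cell $c$ that can be written and each $q\in\{1,\ldots,P+1\}$, let $\cC_{c,q}$ be the family of all leaves at which a processor numbered below $q$ writes to $c$. Apply a thinning, and suppose that each family $\cC_{c,q}$ is then resolved by a tree of span at most $t$. Call a leaf of that tree \emph{negative} if it reports that no term is satisfied. Restrict the trees for states and cells by this thinning too. For each such $c$, form the family of all consistent conjunctions of the following two kinds:
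\begin{itemize}
\setlength{\itemsep}{0pt}
\item a leaf at which some processor $q$ writes to $c$, and a negative leaf for $\cC_{c,q}$;
\item a leaf of the tree for the old content of $c$, and a negative leaf for $\cC_{c,P+1}$.
\end{itemize}
These terms have span at most $3t$. Every assignment satisfies one of them, and each of them determines the new content of $c$. For each processor, form also the family of leaves of the tree for its new state. Apply a second thinning. If all these families are resolved by trees of span at most $t$, then the invariant holds at time $\tau+1$.

We used Lemma~\ref{le:switch} at most $4P^22^{2t^2}$ times, so the step fails with probability at most $4P^22^{2t^2}\delta^{6t^2}\le4P^2\delta^{5t^2}$.

After $2T$ thinnings, suppose that the final content of the given cell has a tree of span at most $t$. Apply the last thinning, revealing it only as the tree asks for entries. Each newly encountered action survives with probability $p$, independently of what has been revealed. As long as none has survived, all queried entries are fixed. So with probability at least $1-tp$ we reach a leaf using fixed entries only.
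\end{proof}

The main theorem follows by letting the machine play its own output.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large $n$ and all $\gamma\in(0,\frac12]$. Suppose that a randomized machine with $P\ge n$ processors and $T\ge1$ steps finds, for every $n\times n$ win-lose constant-sum game, a $(\frac12-\gamma)$-Nash equilibrium with probability at least $2/3$. Then
\[
T^2\cdot\log P\cdot\log(1/\gamma)\ge c\log^2n.
\]
\end{theorem}

\begin{proof}
We extend the machine by a \emph{sampler}. Given the output $(x,y)$, it draws $n^2$ independent pairs $(i,\theta)$, with $i$ a uniform row and $\theta$ uniform in $[0,1]$, and takes the first pair with $\theta<x_i$. Such a pair exists except with probability $(1-1/n)^{n^2}\le e^{-n}$, and its row $i$ is then distributed according to $x$. The sampler draws a column $j$ from $y$ in the same way, and copies $A_{ij}$ to a special cell. A priority write finds the first successful pair in one step. If $x_i$ is written in binary, another priority write finds the first bit at which it differs from $\theta$. So the extended machine has $P'=P^{O(1)}$ processors, with $P'\ge P$, and runs for $T'=T+O(1)$ steps.

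Set
\[
\delta=\frac\gamma4,\qquad L=2T'+1,\qquad t=\Big\lfloor\frac{\ln n}{42L\ln(1/\delta)}\Big\rfloor,\qquad p=\delta^{21t}.
\]
Note that $\ln(1/\delta)\le3\ln(1/\gamma)$. If $t<2$ then $T\log(1/\gamma)=\Omega(\log n)$, and the theorem follows from $P\ge n$. So assume $t\ge2$. Then $p^L\ge n^{-1/2}$, $\delta\ge n^{-1/252}$ and $T'\le\ln n$. In particular, Lemma~\ref{le:value} fails with probability $o(1)$.

Run the extended machine on $A^0$ and on $A^1$ with the same random choices. With probability at least $\frac13-o(1)\ge\frac14$, the conclusion of Lemma~\ref{le:value} holds and the original machine succeeds on both games. Condition on any games and any choices of the original machine for which this happens. By Observation~\ref{obs:half}, the probability over the sampler that the special cell holds $1$ is larger for $A^1$ than for $A^0$ by at least $\gamma-4e^{-n}\ge\gamma/2$. Overall, the two runs therefore leave different values in that cell with probability at least $\gamma/8=\delta/2$.

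Lemma~\ref{le:machine} applies to each fixing of all the random choices of the extended machine. Averaging over them gives
\[
\delta/2\le4T'P'^2\delta^{5t^2}+t\delta^{21t}.
\]
The last term is at most $\delta/4$. Hence $16T'P'^2\ge\delta^{1-5t^2}\ge\delta^{-4t^2}$. Since $16T'\le n\le P'$, we obtain
\[
\ln P'\ge t^2\ln(1/\delta)\ge\frac{\ln^2n}{84^2L^2\ln(1/\delta)},
\]
which is the required bound.
\end{proof}

\subsection{More than two players}

With $k$ players, a $(1-1/k)$-Nash equilibrium can be built from $k$ best responses to strategies of constant support~\cite{HRS,BGR}. For fixed $k$ this takes constant depth and polynomial size. The same construction as above shows that this guarantee is also the limit.

\begin{theorem}\label{thm:k}
Fix $k\ge2$ and $\epsilon<1-1/k$. Suppose that a randomized machine with $P\ge n$ processors and $T\ge1$ steps finds an $\epsilon$-Nash equilibrium of every $k$-player win-lose game with $n$ actions per player, with error probability at most $1/(k+1)$. Then $T^2\log P=\Omega(\log^2n)$.
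\end{theorem}

\begin{proof}
Take one entry for each pair of actions of different players. A player receives $1$ if his action beats all the other chosen actions, and $0$ otherwise. At most one player receives $1$. Thinnings are defined as before, and the proof of Lemma~\ref{le:switch} is unchanged, since it used only that an entry is a pair of actions. A payoff depends on the entries among $k$ actions, so Lemma~\ref{le:machine} holds for $t\ge k$.

Let $\gamma=1-1/k-\epsilon$ and $\delta=\gamma/(4k)$. Add a sampler that draws an action for each player and records who receives $1$, if anyone does. Choose $L,t,p$ as in Theorem~\ref{thm:lower}. If $t<k$ then $T=\Omega(\log n)$ and we are done, so assume $t\ge k$.

For each player $v$, let $A^v$ be a completion in which his final survivors beat all other final survivors. As in Lemma~\ref{le:value}, with probability $1-o(1)$ the following holds for every $v$: in $A^v$, the uniform distribution on his survivors loses to each opposing action with probability at most $2\delta$. It then guarantees him $1-2k\delta$, so he receives at least $1/k+\gamma/2$ in every $\epsilon$-Nash equilibrium of $A^v$.

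With probability at least $1/(k+1)-o(1)$, this holds and the machine succeeds on all $k$ games with the same random choices. In that case, the expected number of $v$ for which the sampler records $v$ on $A^v$ is at least $1+k\gamma/2-o(1)$. This number is at most $k$, and is at most $1$ when the $k$ records agree. So the records disagree with probability $\Omega(1)$ overall. More precisely, this probability is at least $\gamma/(2k+2)-o(1)\ge\delta/2$, and the calculation in Theorem~\ref{thm:lower} completes the proof.
\end{proof}

\section{Upper bound}\label{sec:UB}

In this section the accuracy is fixed, and hidden constants may depend on it. Payoffs are given in binary, with polynomially many bits. Call an operation \emph{easy} if it has circuits of constant depth and size polynomial in $n$. We use the following standard easy operations:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item evaluating any function of $O(\log n)$ bits, by its truth table;
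\item looking up a matrix entry whose row and column have been computed;
\item finding the first $1$ among polynomially many bits, or the largest of polynomially many numbers;
\item adding polylogarithmically many numbers of $O(1)$ bits, by repeatedly adding groups of $\sqrt{\log n}$ of them.
\end{itemize}
Truncating the payoffs to $b$ binary places changes every regret by at most $2^{-b}$. When there is constant slack in the accuracy, we may therefore assume that payoffs have $O(1)$ bits. Suppose then that two strategies are uniform on lists of $m=O(\log n)$ actions, with $m$ a power of two. Their probabilities, their regrets and the best responses to them are all easy to compute.

We begin with zero-sum games. For $A\in[0,1]^{n\times n}$, let
\[
\gap(x,y)=\max_i(Ay)_i-\min_j(x\tp A)_j,
\]
which is the sum of the two regrets. Fix $\eta\in(0,1]$, and let $m$ be the least power of two with $m\ge\eta^{-2}\ln(4n^2)$. We use the randomized form of Fictitious Play due to Grigoriadis and Khachiyan~\cite{GK}. At iteration $\tau=1,\ldots,m$, it draws a row $i_\tau$ and a column $j_\tau$ independently, with probabilities proportional to the weights
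\[
a_\tau(i)=\exp\Big(-\eta\sum_{r<\tau}(1-A_{ij_r})\Big),\qquad
b_\tau(j)=\exp\Big(-\eta\sum_{r<\tau}A_{i_rj}\Big).
\]
The output $(x,y)$ is uniform on the two lists. We include the known analysis.

\begin{lemma}\label{le:GK}
With probability at least $3/4$, $\gap(x,y)\le3\eta$.
\end{lemma}

\begin{proof}
Let $\Phi_\tau=e^{\eta(\tau-1)}\sum_ia_\tau(i)\sum_jb_\tau(j)$, so that $\Phi_1=n^2$. Condition on the iterations before $\tau$, and let $g$ be the expectation of $A_{i_\tau j_\tau}$. Since $i_\tau$ and $j_\tau$ are independent and $e^z\le1+z+z^2$ for $|z|\le1$,
\[
\mathbb E[\Phi_{\tau+1}]\le\Phi_\tau(1+\eta g+\eta^2)(1-\eta g+\eta^2)\le\Phi_\tau e^{2\eta^2}.
\]
By Markov's inequality, $\Phi_{m+1}\le4n^2e^{2\eta^2m}$ with probability at least $3/4$. Also $\Phi_{m+1}\ge\exp(\eta m\gap(x,y))$. The lemma follows from the choice of $m$.
\end{proof}

The next lemma performs many iterations at once. Weights change slowly, so all the actions drawn in a block of iterations can be taken from small pools sampled in advance. Sampling ahead in this way has been used to parallelize boosting~\cite{LWY,CHL} and distributed graph algorithms~\cite{GU}. Here the pools are small enough that we can try all possible histories of the block.

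\begin{lemma}\label{le:blocks}
Suppose that the entries of $A$ have $O(1)$ bits. For every $d\ge1$ there is a circuit of depth $O(d)$ and size $\exp(O(\log n+\log^2n/d^2))$ that outputs two lists of $m$ actions whose uniform distributions satisfy $\gap(x,y)\le3\eta$.
\end{lemma}

\begin{proof}
Divide the iterations into at most $d$ blocks of at most $s=\lceil m/d\rceil$ iterations each. Consider an iteration $\tau$ in a block that starts at iteration $\sigma$. We draw $i_\tau$ by two stages of rejection sampling, and $j_\tau$ in the same way. All thresholds below are independent and uniform in $[0,1]$.

First we form a \emph{pool} of $N=\lceil me^s\rceil$ rows for iteration $\tau$. To get each member, we propose $\lceil ne^{m}\rceil$ uniform rows $i$, each with a threshold, and take the first whose threshold is below $a_\sigma(i)$. Then we give each member $i$ of the pool a new threshold, and let $i_\tau$ be the first member whose threshold is below $a_\tau(i)/a_\sigma(i)$.

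With infinite lists and pools, this would draw $i_\tau$ exactly in proportion to $a_\tau$. We have $a_\sigma(i)\in[e^{-m},1]$ and $a_\tau(i)/a_\sigma(i)\in[e^{-s},1]$. So a list runs out with probability at most $e^{-n}$, and a pool runs out with probability at most $e^{-m}$. There are polynomially many lists and $2m$ pools. For large $n$, Lemma~\ref{le:GK} shows that the simulation achieves $\gap(x,y)\le3\eta$ with probability at least $1/2$.

Now fix all proposals and thresholds. Each comparison with a threshold is a function of at most $m$ entries of $A$, so it is easy. In particular, all the pools of a block are easy to compute from the earlier blocks. A \emph{history} of the block specifies the position of the selected member in each of its at most $2s$ pools. The number of histories is at most
\[
N^{2s}=\exp\big(O(s^2+s\log m)\big)=\exp\big(O(\log n+\log^2n/d^2)\big).
\]
For every history in parallel, we check that each specified member is the first in its pool to pass its test, when the weights are computed from that history. This check is easy. By induction over the iterations, only the true history can pass, and it does pass unless a list or pool runs out. So each block takes constant depth and has the stated size.

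Finally we remove the randomness as in~\cite{Adl}. There are $2^{O(n^2)}$ inputs, so we can fix $O(n^2)$ independent runs such that on every input at least one succeeds. We perform them in parallel, compute their gaps, and output the first successful one.
\end{proof}

We combine this lemma with the known algorithms to get the matching bounds.

\begin{theorem}\label{thm:upper}
Fix $\epsilon>0$. An $\epsilon$-Nash equilibrium of an $n\times n$ game can be computed by circuits of
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(a)] constant depth and polynomial size, if $\epsilon\ge1/2$;
\item[(b)] constant depth and size $n^{O(\log n)}$, for every $\epsilon$;
\item[(c)] depth $O(d)$ and size $\exp(O(\log n+\log^2n/d^2))$ for every $d\ge1$, if the game is constant-sum or $\epsilon>(3-\sqrt5)/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is the algorithm of~\cite{DMP}. Let $j$ be a best response to row $1$, and let $i$ be a best response to $j$. The column player plays $j$, and the row player mixes equally between $1$ and $i$. Each player is best-responding on half of the probability, so both regrets are at most $1/2$.

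For (b), we use the theorem of~\cite{LMM}: for every integer $m\ge12\ln n/\xi^2$, there is a $\xi$-Nash equilibrium in which both strategies are uniform on lists of $m$ actions. Truncate the payoffs with error at most $\epsilon/2$, take $\xi=\epsilon/2$, and test all $n^{2m}$ pairs of lists in parallel.

For constant-sum games, (c) is Lemma~\ref{le:blocks} applied to the truncation of $R$. For general games we use the reduction of Bosse, Byrka and Markakis~\cite{BBM}. Choose a dyadic rational $\alpha<1$ with $(3-\sqrt5)/2<\alpha<\epsilon$, so that $(1-\alpha)^2<\alpha$. Truncate the payoffs, and apply Lemma~\ref{le:blocks} to the matrix with entries $(R_{ij}-C_{ij}+1)/2$. If both regrets of the result $(x,y)$ in the game $(R,C)$ are at most $\alpha$, output it.

Otherwise suppose that the row player's regret exceeds $\alpha$; the other case is symmetric. Let $i$ be a best response to $y$, and let $j$ be a best response to $i$. The bound on the gap gives $((R-C)y)_i\le x\tp(R-C)y+6\eta$, and hence
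\[
(Cy)_i\ge(Ry)_i-x\tp Ry-6\eta\ge\alpha-6\eta.
\]
Let the row player play $i$, and let the column player play $j$ with probability $\alpha$ and $y$ otherwise. The row player's regret is at most $\alpha$. The column player's regret is at most $(1-\alpha)(1-\alpha+6\eta)\le\alpha+6\eta$. Both are at most $\epsilon$ in the original game if $\eta$ and the truncation error are small enough. All the extra operations are easy.
\end{proof}

Taking $d=\sqrt{\log n}$ in (c) gives polynomial size. More generally, in the cases covered by (c) with $\epsilon<1/2$, and for $P$ above a fixed polynomial in $n$, Theorems~\ref{thm:lower} and~\ref{thm:upper} show that the optimal time with $P$ processors is $\Theta(1+\log n/\sqrt{\log P})$.

\section{Discussion}

The hard games in this paper are constant-sum. This agrees with the remark in~\cite{GSSV} that the algorithms that beat $1/2$ tend to solve linear programs, and in a precise sense they have to. Given $A\in[0,1]^{n\times n}$ and a number $\theta$, let each player choose $r$ actions, and let the row player win if the average of the $r$ corresponding entries is at least $\theta$. If $\val(A)\ge\theta+\eta$, then by Hoeffding's inequality the new game has value at least $1-e^{-2\eta^2r}$. If $\val(A)\le\theta-\eta$, its value is at most $e^{-2\eta^2r}$. By Observation~\ref{obs:half}, any algorithm with a fixed guarantee below $1/2$ can thus be used, with constant $r$, to approximate the value of a zero-sum game to any fixed accuracy.

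For the same reason, our lower bound concerns parallel time and says nothing against polynomial sequential time. Nor does it exclude decentralized protocols with more rounds: polylogarithmic two-way communication is enough to beat $1/2$~\cite{GP}. For general games and $\epsilon\le(3-\sqrt5)/2$, our bounds match only for constant time. It would be interesting to know whether, for some constant $\epsilon$, general games need more parallel time than constant-sum games. A proof would give unconditional evidence for the part of the difficulty that linear programming cannot remove.

\end{document}
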